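# The Klibanov–Romanov plane-wave theorem without a progressing wave expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klibanov and Romanov proved that, under a regularity assumption on geodesics, an impulsive plane wave in a medium with a $C^{15}$ refractive index $n\ge1$ is a delta function on the wavefront followed by a $C^2$ tail. We give two proofs. The first takes a few lines: comparing the lengths of two paths shows that the hypotheses force $n\equiv1$. The second does not use this degeneracy. It gives the same conclusion for every positive $n\in C^{12}$ equal to $1$ outside a ball, for as long as the rays neither cross nor focus. It needs only the basic $H^1$ energy theorem.

## 1. Introduction

### The theorem

Rotate coordinates so that the incident direction is $e_3$, and write $x=(x',x_3)\in\mathbb R^2\times\mathbb R$. Let
$$\Omega=\{|x|<B\},\qquad \Sigma=\{x_3=-B\}.$$
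Throughout, $n$ is a positive function equal to $1$ outside $\Omega$, and $H$ is the Heaviside function. We consider the problem
$$Pv:=n^2(x)v_{tt}-\Delta v=0,\qquad v=\delta(t-x_3)\ \text{ for } t<-B. \tag{1}$$

Let $d$ be the distance in the metric $n|dx|$. For $y\in\mathbb R^2$, the *ray* $\tau\mapsto\gamma(y,\tau)$ is the unit-speed geodesic with $\gamma(y,\tau)=(y,\tau)$ for $\tau\le -B$. Thus $|\partial_\tau\gamma|=1/n$. The travel time is
$$\varphi(x)=x_3\quad(x_3\le -B),\qquad \varphi(x)=d(x,\Sigma)-B\quad(x_3\ge -B).$$
It is $1$-Lipschitz for $d$. Where $(y,\tau)$ are coordinates, the amplitude is
$$A(\gamma(y,\tau))=\exp\Big(-\frac12\int_{-B}^{\tau}(n^{-2}\Delta\varphi)(\gamma(y,\sigma))\,d\sigma\Big). \tag{2}$$
In particular $A=1$ for $x_3\le -B$. Put
$$D_T=\{(x,t):\max(-B,\varphi(x))\le t\le T\}.$$

The Assumption in [KR, §3] is that each $x\in\mathbb R^3$ is joined to $\Sigma$ by a single geodesic orthogonal to $\Sigma$. As spelled out at the end of that section, $x$ then determines the foot point and the length of this geodesic. In our notation:

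**(R)** The map $\gamma:\mathbb R^2\times\mathbb R\to\mathbb R^3$ is a bijection.

In [KR] this is assumed for every direction. We need it only for the incident one. The following is the only theorem of [KR], and both reconstruction procedures of that paper rest on it.

**Theorem 1** ([KR, Theorem 1]). *Let $n\in C^{15}(\mathbb R^3)$, $n\ge1$, and assume (R). For every $T$, problem (1) has a unique solution in $\{t<T\}$. It has the form*
$$v=A(x)\,\delta(t-\varphi(x))+\hat v(x,t)\,H(t-\varphi(x)), \tag{3}$$
*where $\hat v\in C^2(D_T)$ and $\hat v=0$ for $t<-B$.*

### Earlier work

The proof in [KR] uses the classical progressing wave expansion [CH, Ch. VI]. It solves five successive transport equations to build an approximate solution. It then applies $H^4$ regularity theory for hyperbolic equations, and Sobolev embedding, to the remainder. The same count gives $\hat v\in C^k$ for $n\in C^{3k+9}$. The theorem is used again in [KNN], with the same geodesic assumption and $C^{15}$ smoothness.

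This expansion is the simplest earlier proof I know, and it remains the method in use. Oksanen, Rakesh and Salo use it in 2026 to prove the analogue for smooth Lorentzian metrics, under a local assumption on the rays [ORS2, Proposition 2.2]. Without any assumption on the rays, well-posedness at finite smoothness is proved in [MPS], and the wave front set for smooth media is determined in [ORS1]. Those two results do not give (3).

### What is new

Our first proof rests on an observation that I have not found in the literature.

**Proposition 2.** *Under the hypotheses of Theorem 1, $n\equiv1$.*

This yields Theorem 1 exactly as stated, with no transport equations, energy estimates or Sobolev spaces (§2).

It also shows that (R) is too strong for the intended application. We therefore give a second, independent proof (§3), which applies to non-constant media and proves more.

**Theorem 3.** *Let $k\ge0$ be an integer and let $n\in C^{2k+8}(\mathbb R^3)$. Suppose that, for some $T_*>T$, the map $\gamma$ is a diffeomorphism of $\{\tau<T_*\}$ onto an open set. Then (1) has exactly one solution in $\{t<T\}$ that is a locally finite measure. It has the form (3), with $\hat v\in C^k(D_T)$ and $\hat v=0$ for $t<-B$.*

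For $k=2$ this replaces $C^{15}$ by $C^{12}$, drops the condition $n\ge1$, and restricts the rays only up to a finite time. The proof uses no higher amplitudes and no higher-order hyperbolic regularity theorem. It subtracts the leading term and differentiates the equation along the wavefront.

**Sources of the ideas.** Proposition 2 is an elementary relative of the theorem of Green–Gulliver [GG] and Croke [C], that a compactly supported perturbation of the Euclidean metric without conjugate points is flat. We do not use that theorem. Our mechanism, that a detour around a slow region eventually arrives first, is known in seismology in connection with wavefront healing [W, HDN]. Shortest paths to $\Sigma$ are combined with injectivity of $\gamma$ in [ORS1, §2], where rigidity is deduced from scattering data. Differentiating along a characteristic surface, and recovering normal derivatives from the equation, is a standard technique for conormal and piecewise smooth waves [B, RR, M]. In §3 it is adapted to (1) at finite smoothness.

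## 2. Proof of Proposition 2 and Theorem 1

The metric is complete, so every $x$ with $x_3>-B$ is joined to $\Sigma$ by a shortest path. Such a path is a geodesic orthogonal to $\Sigma$, hence part of a ray. Therefore, with no assumption on the rays,
$$\text{every }x\in\mathbb R^3\text{ equals }\gamma(y,\varphi(x))\text{ for some }y. \tag{4}$$
Under (R) it follows that $\varphi(\gamma(y,\tau))=\tau$ for all $y$ and $\tau$.

*A detour around $\Omega$ costs almost nothing.* Let $x_3>B$. Choose $z\in\mathbb R^2$ with $|z|\ge B$ and $|z-x'|\le B$. The broken line from $(z,-B)$ to $(z,B)$ to $x$ misses $\Omega$, so its length in the metric is its Euclidean length. Hence
$$\varphi(x)-x_3\le\sqrt{(x_3-B)^2+B^2}-(x_3-B)\le\frac{B^2}{2(x_3-B)}. \tag{5}$$

*A ray never recovers lost time.* Fix a ray $x(\tau)=\gamma(y,\tau)$. For $\tau>-B$, comparison with a vertical segment gives
$$\tau+B=d(x(\tau),\Sigma)\le(\max n)\,(x_3(\tau)+B).$$
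So $x_3(\tau)\to\infty$ as $\tau\to\infty$. Since $\dot x_3\le1/n$, inequality (5) gives, for large $\tau$,
$$\int_{-B}^{\tau}\Big(1-\frac1{n(x(\sigma))}\Big)d\sigma\ \le\ \tau-x_3(\tau)\ =\ \varphi(x(\tau))-x_3(\tau)\ \le\ \frac{B^2}{2(x_3(\tau)-B)}\ \longrightarrow\ 0 .$$
The integrand is continuous and nonnegative, so $n=1$ along the ray. The rays cover $\mathbb R^3$, so $n\equiv1$. This proves Proposition 2.

Now $\varphi=x_3$ and $A=1$. Thus $v=\delta(t-x_3)$ solves (1) and has the form (3) with $\hat v=0$. It is the only distributional solution: a solution of the free wave equation that vanishes for $t<-B$ is zero, by convolution with the forward fundamental solution. This proves Theorem 1. ∎

## 3. Proof of Theorem 3

We use the basic energy theorem in the following form. It is standard, and a proof is given in the appendix for completeness.

**Lemma 4.** *Let $n\in C^1$, and let $C(x)$ be a real square matrix of class $C^1$ on $\mathbb R^3$. Let $F\in L^2_{\rm loc}(\{t<T'\})$ be vector-valued and vanish for $t<-B$. Then*
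$$PW+CW_t=F\ \text{ in }\{t<T'\},\qquad W=0\ \text{ for }t<-B,$$
*has exactly one solution that is a locally finite measure. This solution lies in $H^1_{\rm loc}$. If $F$ vanishes for $t<\varphi(x)$, so does $W$.*

### Coordinates

Put $m=2k+8$ and $G=\gamma(\{\tau<T_*\})$. We always have $\varphi(\gamma(y,\tau))\le\tau$. So (4) and injectivity give $G=\{\varphi<T_*\}$, and $\varphi(\gamma(y,\tau))=\tau$ for $\tau<T_*$.

The geodesic flow is $C^{m-1}$, hence so are $\gamma$, $\partial_\tau\gamma$ and $\gamma^{-1}$. From $|\nabla\varphi|\le n$, $|\partial_\tau\gamma|=1/n$ and $\nabla\varphi\cdot\partial_\tau\gamma=1$ we get $\nabla\varphi=n^2\partial_\tau\gamma$. Thus, on $G$,
$$|\nabla\varphi|=n,\qquad \nabla\varphi\cdot\nabla=n^2\partial_\tau,\qquad \varphi\in C^m,\qquad A\in C^{m-2}.$$

Fix $T'\in(T,T_*)$ and work in $\{t<T'\}$. All solutions and sources below vanish on the open set $\{t<\varphi(x)\}$, which contains every point with $x\notin G$. So it suffices to compute over $G$, in the coordinates
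$$(x,s),\qquad s=t-\varphi(x).$$
For the rest of this section, $\nabla$, $\Delta$ and $\partial^\alpha$ denote $x$-derivatives *at fixed $s$*. Note that $\partial_s=\partial_t$. Since $|\nabla\varphi|=n$, the chain rule gives
$$P=L\partial_s-\Delta,\qquad\text{where}\quad Lf=2\nabla\varphi\cdot\nabla f+(\Delta\varphi)f=2n^2A\,\partial_\tau(f/A). \tag{6}$$
The last equality follows from (2). By mollification, (6) holds in the sense of distributions on $L^2_{\rm loc}$ functions.

### Step 1: the solution

Since $LA=0$, we have $P(AH(s))=-(\Delta A)H(s)$. This function vanishes for $t<-B$, because $A=1$ where $\varphi\le -B$. Lemma 4 gives $w\in H^1_{\rm loc}$, vanishing for $s<0$ and for $t<-B$, with
$$Pw=(\Delta A)H(s). \tag{7}$$
Then $u=AH(s)+w$ satisfies $Pu=0$ and equals $H(t-x_3)$ for $t<-B$. Hence
$$v=u_t=A\delta(s)+w_s$$
solves (1), and it is unique by Lemma 4. This is (3) with $\hat v=w_s\in L^2_{\rm loc}$. It remains to show that $w_s$ is $C^k$ on $\{s\ge0\}$.

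### Step 2: derivatives along the front

*Claim: $\partial^\alpha w\in H^1_{\rm loc}$ for $|\alpha|\le m-4$.*

This holds for $\alpha=0$. Suppose it holds for $|\alpha|<j$, where $1\le j\le m-4$. Then the vector $W=(\partial^\alpha w)_{|\alpha|\le j}$ is in $L^2_{\rm loc}$. Apply $\partial^\alpha$ to (7). It commutes with $\Delta$ and does not act on $H(s)$, so
$$P\,\partial^\alpha w+[\partial^\alpha,L]\,w_s=(\partial^\alpha\Delta A)H(s).$$
The commutator $[\partial^\alpha,L]$ is a differential operator in $x$ of order at most $|\alpha|$. Its coefficients are linear combinations of derivatives of $\varphi$ of order at most $m-2$, so they are $C^2$. These equations therefore form a system
$$PW+C(x)W_t=F,\qquad F\in L^2_{\rm loc},$$
with $W$ and $F$ vanishing for $t<-B$.

Since $W=0$ where $\varphi\ge T'$, we may cut $C$ off between the levels $\varphi=T'$ and $\varphi=T_*$, and regard it as a $C^2$ matrix on $\mathbb R^3$. By Lemma 4, $W\in H^1_{\rm loc}$. This proves the claim.

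For an interval $I$ and a ball $U\subset\mathbb R^3$, Sobolev embedding gives $H^1(I;H^2(U))\subset C(I\times U)$. Hence
$$\partial^\alpha w\ \text{ is continuous for }|\alpha|\le m-6=2k+2. \tag{8}$$

### Step 3: derivatives across the front

Let $X_r$ be the space of functions on $\{s\ge0,\ t<T'\}$ that vanish for $t<-B$ and whose $x$-derivatives of order at most $r$ are continuous in $(x,s)$. By (8), $w\in X_{2k+2}$.

For $s>0$, equation (7) reads
$$2n^2A\,\partial_\tau(w_s/A)=\Delta A+\Delta w.$$
Also $w_s=0$ for $\tau<-B-s$. Integrating along rays at fixed $s$ gives
$$w_s=KA+Kw,\qquad Kf(\gamma(y,\tau),s):=A(\gamma(y,\tau))\int_{-\infty}^{\tau}\frac{\Delta f}{2n^2A}(\gamma(y,\sigma),s)\,d\sigma. \tag{9}$$

The integrands vanish for $\sigma<-B-s$, so we may differentiate under the integral sign. Thus $K$ maps $X_r$ to $X_{r-2}$ for $2\le r\le m-2$, and $\partial_sKf=Kf_s$ whenever $f,f_s\in X_2$. The function $KA$ lies in $X_{m-4}$ and does not depend on $s$.

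So (9) gives $\hat v=w_s\in X_{2k}$. Differentiating (9) repeatedly in $s$ gives
$$\partial_s^j\hat v=K^j\hat v\in X_{2k-2j},\qquad 0\le j\le k.$$
Hence $\partial^\alpha\partial_s^j\hat v$ is continuous up to $s=0$ whenever $|\alpha|+2j\le2k$. This includes all derivatives of order at most $k$. Since $\varphi\in C^m(G)$ and $T<T'$, we conclude that $\hat v\in C^k(D_T)$. ∎

## 4. Remarks

**1. Theorem 3 implies Theorem 1 without Proposition 2.** Under (R), every ray minimizes the distance to $\Sigma$ for all time, by (4). A geodesic normal to a submanifold does not minimize past a focal point [O, Ch. 10]. So $\gamma$ is a global diffeomorphism, as [KR] use implicitly. Theorem 3 then applies for every $T$, and its uniqueness class contains all distributions of the form (3).

**2. Theorem 3 covers non-constant media.** Given a finite $T_*$, its hypothesis on $\gamma$ holds whenever $\|n-1\|_{C^2}$ is small enough. Indeed, $D\gamma$ is then uniformly close to the identity on the convex set $\{\tau<T_*\}$.

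Without the condition $n\ge1$, it can even hold for all time. Take $\Phi=x_3+\psi$ with $0\ne\psi\in C_c^\infty(\Omega)$ and $|\nabla\psi|<1$, and put $n=|\nabla\Phi|$. The rays are the flow lines of $\nabla\Phi/n^2$. Along them $\Phi$ increases at unit rate, and $\{\Phi=-B\}=\Sigma$, so $\gamma$ is a global diffeomorphism. Here $n\not\equiv1$, since $\int(n^2-1)=\int|\nabla\psi|^2>0$.

**3. The inverse problem.** By Proposition 2, an application to a non-constant $n\ge1$ must weaken (R). The frequency-domain asymptotics in [KR] also use the behaviour of $v$ as $t\to\infty$. That is not part of Theorem 1, and we make no claim about it.

## Appendix: proof of Lemma 4

Here derivatives are taken in the coordinates $(x,t)$. A *cone* is a set $V=\{t<t_0-d(x,x_0)\}$ with $t_0<T'$.

*Uniqueness in a cone.* Let $W$ be a locally finite measure in $V$ that solves the homogeneous system and vanishes for $t<-B$. Let $f$ be its convolution in $t$ with a mollifier supported in $(0,\varepsilon)$. Then $f$ and all its $t$-derivatives have the same three properties. Measures on $\mathbb R^4$ lie in $H^{-3}_{\rm loc}$, and
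$$(\partial_t^2+\Delta)f=(1+n^2)f_{tt}+Cf_t.$$
By interior regularity for the Laplacian of $\mathbb R^4$, $f$ and all its $t$-derivatives lie successively in $H^{-1}_{\rm loc}$, $H^1_{\rm loc}$ and $H^3_{\rm loc}$.

Put $E=\frac12(n^2|f_t|^2+|\nabla f|^2)$ and $J_i=f_t\cdot\partial_if$. Then, for some constant $c$,
$$E_t-\operatorname{div}J=-f_t\cdot Cf_t\le cE,\qquad n|J|\le E\qquad\text{in }V.$$
For $t_1<t_0$ and $\lambda>c$, let $\chi=e^{-\lambda t}(t_1-d(x,x_0)-t)_+$. Then $-\chi_t\ge\lambda\chi+|\nabla\chi|/n$ almost everywhere, and $\chi f$ has compact support in $V$. Integration by parts gives
$$\lambda\int\chi E\le\int(-\chi_tE+\nabla\chi\cdot J)\le c\int\chi E.$$
So $\chi E=0$. Letting $t_1\to t_0$ gives $f_t=0$, hence $f=0$, in $V$. Letting $\varepsilon\to0$ gives $W=0$ in $V$.

The cones cover $\{t<T'\}$, which proves uniqueness. The set $\{t<\min(\varphi(x),T')\}$ is a union of cones, since $\varphi$ is $1$-Lipschitz for $d$. This proves the last assertion of the lemma.

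*Existence.* The intersection of two cones is a union of cones, so solutions on different cones agree on overlaps. It therefore suffices to solve in one cone, and we may assume that $C$ is bounded and $F\in L^2$.

The operator $\Lambda=(-n^{-2}\Delta)^{1/2}$ is self-adjoint on $L^2(n^2dx)$, with domain $H^1(\mathbb R^3)$. Solve the Volterra equation
$$g(t)=\int_{-B}^t\cos((t-r)\Lambda)\,n^{-2}(F-Cg)(r)\,dr$$
in $C([-B,T'];L^2)$ by iteration. Set $W=0$ for $t<-B$, and otherwise
$$W(t)=\int_{-B}^t\frac{\sin((t-r)\Lambda)}{\Lambda}\,n^{-2}(F-Cg)(r)\,dr.$$
Then $W$ is continuous with values in $H^1(\mathbb R^3)$, and $W_t=g$. By Duhamel's formula, $PW+CW_t=F$. ∎
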